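\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
}

\newcommand{\qed}{\hfill \mbox{\raggedright \rule{.07in}{.1in}}}
\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}
\newenvironment{pfof}[1]{\vspace{1ex}\noindent{\bf Proof of #1}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}

\title{A short proof of decay of correlations for systems with good inducing schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

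\maketitle

\begin{abstract}
We give a short proof of the theorem of Melbourne and Terhesiu on decay of correlations for nonuniformly expanding systems with general return times. An explicit factorisation of the renewal equation replaces all of the spectral perturbation theory in the original argument. The hypotheses are the same and the estimates are slightly sharper.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Consider a map $T:X\to X$ that induces a map $F=T^\varphi:Y\to Y$ on a subset $Y\subset X$. The return time $\varphi:Y\to\Z^+$ may be later than the first return. Suppose that $F$ preserves an ergodic probability measure $\mu$, that $\varphi\in L^1(Y)$, and that $\mu(\varphi>1)>0$. These data determine a $T$-invariant probability measure $\mu_X$ (Section~\ref{sec-tower}). We are interested in the correlations
\[
\rho_{v,w}(n)=\int_X v\,w\circ T^n\,d\mu_X-\int_X v\,d\mu_X\int_X w\,d\mu_X .
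\]

Melbourne and Terhesiu~\cite{MT} bounded $\rho_{v,w}(n)$ in terms of the tails $\mu(\varphi>n)$, under mild spectral assumptions on $F$. In this paper, we reprove their main result~\cite[Theorem~4.2]{MT} in full. The only analytic tools required are the Neumann series and Cauchy's integral formula.

\subsection{Good inducing schemes}

Write $R$ for the transfer operator of $F$ with respect to $\mu$, and $R_jh=R(1_{\{\varphi=j\}}h)$. Fix a complex Banach space $\cB(Y)\subset L^1(Y)$ that contains the constants and whose norm satisfies $|h|_1\le\|h\|$. Using the operator norm on $\cB(Y)$, put
\[
u_j=\sum_{\ell>j}\|R_\ell\|,\quad j\ge0,\qquad\qquad R(z)=\sum_{j\ge1}R_jz^j,\quad |z|\le1 .
\]

\begin{defn}
The inducing scheme is {\em good} if the following hypotheses, labelled as in~\cite{MT}, hold on $\cB(Y)$.
\begin{itemize}
\item[(*)] Each $R_j$ is bounded, and $\sum_{j\ge0}u_j<\infty$.
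\item[(H2)] (i) $1$ is an isolated, algebraically simple eigenvalue of $R=R(1)$.
\\ (ii) $I-R(z)$ is invertible whenever $|z|\le1$ and $z\ne1$.
\end{itemize}
\end{defn}

\begin{defn}
Let $v\in L^1(X)$. Each choice of integers $0\le\ell_j<j$, $j\ge1$, gives a function $\hat v$ on $Y$, equal to $v\circ T^{\ell_j}$ on $\{\varphi=j\}$. We call $v$ {\em exchangeable} if these functions form a bounded set in $\cB(Y)$, and then $\|v\|=\sup\|\hat v\|$.
\end{defn}

Define
\[
\tau(k,n)=\sum_{j>k}\mu(\varphi>j)+n\mu(\varphi>k),\qquad S_q(k,a)=\sum_{j=1}^k u_j\,j^qe^{ja}.
\]

\begin{thm}[Melbourne and Terhesiu] \label{thm-main}
Assume that the inducing scheme is good. Let $q,r\in(0,1]$, and let $a=a(k)>0$ satisfy $a^rS_r(k,a)\to0$ as $k\to\infty$. There are constants $C>0$, $k_0\ge1$ such that the following hold for all exchangeable $v$, all $w\in L^\infty(X)$ and all $n\ge k\ge k_0$.
\begin{itemize}
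\item[(i)] If $\cB(Y)$ is embedded in $L^\infty(Y)$, then
\[
|\rho_{v,w}(n)|\le C|v|_\infty|w|_\infty\,\tau(k,n)+C\|v\||w|_\infty\,S_q(k,a)e^{-na}.
\]
\item[(ii)] Without the embedding,
\[
|\rho_{v,w}(n)|\le C|v|_\infty|w|_\infty\,\tau(k,n)+C\|v\||w|_\infty\,k^2e^{2ka}e^{-na}.
\]
\end{itemize}
\end{thm}

Decay rates are obtained by choosing $k$ as a function of $n$. For instance, we recover the following form of~\cite[Theorems~1.2 and~1.11]{MT}.

\begin{cor} \label{cor-poly}
Assume that the inducing scheme is good and that $\sum_j j^ru_j<\infty$ for some $r\in(0,1]$. Given $p>0$, there are $\delta,C>0$ such that
\[
|\rho_{v,w}(n)|\le C(\|v\|+|v|_\infty)|w|_\infty\{\tau(\delta n,n)+n^{-p}\}
\]
for all exchangeable $v$, all $w\in L^\infty(X)$ and all $n\ge1$.
\end{cor}

\begin{rmk}
Two conventions above are tacit in~\cite{MT}. First, $\mu(\varphi>1)>0$ is equivalent to $u_1>0$. Otherwise $S_q\equiv0$, and (i) would say that $\rho_{v,w}(n)$ is eventually zero, which is false for the doubling map. Second, the value $\ell_j=0$ is missing from the printed definition of exchangeability, but it is the only possible choice when $j=1$ and it is used in the proofs there.
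\end{rmk}

\subsection{Earlier work}

For Gibbs--Markov induced maps, Young~\cite{Young99} obtained subexponential decay rates by coupling, and an explicit version of the method is given in~\cite{KKM}. Coupling relies on distortion bounds, which are not part of (*) and (H2). Sarig~\cite{Sarig} and Gou\"ezel~\cite{Gouezel,GouezelPhD} introduced operator renewal sequences; see also~\cite{BT} for general return times. In~\cite{MT}, renewal sequences are combined with the dynamical truncation of~\cite{M09}. In each of~\cite{Sarig,Gouezel,MT}, the singularity of $(I-R(z))^{-1}$ at $z=1$ is analysed through the perturbed eigenvalue $\lambda(z)$ and its spectral projection $P(z)$. Much of the proof in~\cite{MT} is devoted to first and second order estimates for these, uniformly in the truncation and on a disk larger than the unit disk.

We keep the truncation and the use of the larger disk from~\cite{MT}. What changes is the treatment of the singularity. With $P$ the fixed projection onto constants, we write
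\[
I-R(z)=(I-zP)M(z),
\]
where $M(z)$ is explicit and is invertible on the whole closed unit disk. Invertibility survives small perturbations, so uniformity in the truncation comes for free. Moreover, the singular factor $I-zP$ cancels when $v$ has mean zero. Hence there is no perturbed eigenvalue or projection, no separate analysis near $z=1$, and no pole to subtract.

Factorisations of this kind are well known elsewhere. The scalar case, in which $M(z)$ is the generating function of the tails, is the starting point of Erd\H{o}s, Feller and Pollard~\cite{EFP}. For matrices it is the shift technique of numerical Markov chain theory~\cite{HMR,BM}, which goes back to Brauer~\cite{Brauer}, and for operators it is related to Howland's factorisation~\cite{Howland,GHN}. Our contribution is to apply it to the truncated renewal equation, where we have not seen it used.

\vspace{1ex}
Section~\ref{sec-strategy} reduces Theorem~\ref{thm-main} to a renewal equation. The factorisation is carried out in Section~\ref{sec-M}, and the proof is completed in Section~\ref{sec-L}. Section~\ref{sec-ex} contains the proof of Corollary~\ref{cor-poly} and an example. We write $A\ll B$ if $A\le CB$ with $C$ independent of $k,a,n,z,v,w$. Primes always refer to truncation.

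\section{Strategy}
\label{sec-strategy}

There are three preliminary steps, all standard.
\begin{itemize}
\item[1.] Lift the observables to a tower over $F$, as in~\cite{Young99}.
\item[2.] Cut the tower at height $k$, as in~\cite{M09,MT}.
\item[3.] Derive a renewal equation on the base, in the spirit of~\cite{Sarig,GouezelPhD}.
\end{itemize}

\subsection{Tower extension}
\label{sec-tower}

Let $\Delta=\{(y,\ell):y\in Y,\ 0\le\ell<\varphi(y)\}$. The tower map $f$ sends $(y,\ell)$ to $(y,\ell+1)$ if this lies in $\Delta$, and to $(Fy,0)$ otherwise. It preserves the unnormalised measure $m=\mu\times{\rm counting}$, of mass $\bar\varphi=\int_Y\varphi\,d\mu\ge1$. By definition, $\mu_X$ is the image of $m/\bar\varphi$ under the semiconjugacy $(y,\ell)\mapsto T^\ell y$. We regard $v$ and $w$ as functions on $\Delta$, so $v(y,\ell)=v(T^\ell y)$.

Exchangeability is used only through its immediate consequence
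\begin{equation} \label{eq-exch}
\|R(1_{\{\varphi=j\}}v(\cdot,\ell))\|\le\|R_j\|\|v\|,\qquad 0\le\ell<j.
\end{equation}

\subsection{Dynamical truncation}

Let $f':\Delta'\to\Delta'$ be the tower over $F$ with height $\varphi'=\min\{\varphi,k\}$. Then $\Delta'\subset\Delta$, and $f'$ preserves the restriction of $m$. Denote the transfer operator of $f'$ on $L^1(\Delta',m)$ by $L$.

\begin{prop} \label{prop-trunc}
For $n\ge1$,
\[
\Bigl|\int_\Delta v\,w\circ f^n\,dm-\int_{\Delta'}v\,w\circ f'^n\,dm\Bigr|\le3|v|_\infty|w|_\infty\tau(k,n).
\]
\end{prop}

\begin{proof}
On $\Delta'$, the maps $f$ and $f'$ differ only on $G=\{(y,k-1):\varphi(y)>k\}$. So $f^n=f'^n$ outside $\bigcup_{i<n}f'^{-i}G$, a set of measure at most $n\mu(\varphi>k)$. Also, $m(\Delta\setminus\Delta')=\sum_{j\ge k}\mu(\varphi>j)\le\tau(k,n)$.
\end{proof}

Subtract from $w$ its mean over $\Delta$, and from $v$ its mean $c$ over $\Delta'$. This leaves $\rho_{v,w}$ unchanged and at most doubles $|v|_\infty$ and $|w|_\infty$. It increases $\|v\|$ by at most a fixed factor, since $|c|\le\sum_jj\|R_j\|\|v\|\ll\|v\|$ by~\eqref{eq-exch} and (*). Hence we may assume from now on that
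\begin{equation} \label{eq-mean}
\int_{\Delta'}v\,dm=0,\qquad \int_\Delta w\,dm=0.
\end{equation}
Then $\rho_{v,w}(n)=\bar\varphi^{-1}\int_\Delta v\,w\circ f^n\,dm$, and Proposition~\ref{prop-trunc} gives
\begin{equation} \label{eq-reduce}
|\rho_{v,w}(n)|\le3|v|_\infty|w|_\infty\tau(k,n)+|w|_\infty|L^nv|_1 .
\end{equation}

\subsection{The renewal equation}

The operator $L$ is given by $(Lh)(y,\ell)=h(y,\ell-1)$ for $\ell\ge1$, and $(Lh)(\cdot,0)=R(h(\cdot,\varphi'-1))$. So, setting $x_n=(L^nv)(\cdot,0)$ for $n\ge1$, we have
\begin{equation} \label{eq-levels}
(L^nv)(y,\ell)=\begin{cases}x_{n-\ell}(y),&\ell<n,\\ v(y,\ell-n),&\ell\ge n.\end{cases}
\end{equation}
Put $R'_jh=R(1_{\{\varphi'=j\}}h)$ and $R'(z)=\sum_{j=1}^kR'_jz^j$. Substituting~\eqref{eq-levels} into $x_n=R((L^{n-1}v)(\cdot,\varphi'-1))$ yields
\begin{equation} \label{eq-renewal}
x_n=\sum_{j=1}^{n-1}R'_jx_{n-j}+d_n,\qquad d_n=R\bigl(1_{\{\varphi'\ge n\}}v(\cdot,\varphi'-n)\bigr).
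\end{equation}
Here $d_n=0$ for $n>k$, and
\begin{equation} \label{eq-d}
\|d_n\|\le u_{n-1}\|v\|,\qquad \sum_{n=1}^k\int_Yd_n\,d\mu=\int_{\Delta'}v\,dm=0 .
\end{equation}
The inequality follows by summing~\eqref{eq-exch} over $j\ge n$, with $\ell=\min\{j,k\}-n$.

\section{Factorisation of $I-R'(z)$}
\label{sec-M}

Let $Ph=\int_Yh\,d\mu$ and $Q=I-P$. Let $U_jh=R(1_{\{\varphi>j\}}h)$, so that $\|U_j\|\le u_j$. Define
\begin{alignat*}{2}
U(z)&=\sum_{j=0}^\infty U_jz^j, &\qquad M(z)&=I-R+(I-zQ)U(z),\qquad |z|\le1,\\
U'(z)&=\sum_{j=0}^{k-1}U_jz^j, & M'(z)&=I-R+(I-zQ)U'(z),\qquad z\in\C.
\end{alignat*}
Since $1-z^\varphi=(1-z)\sum_{j<\varphi}z^j$, we have $I-R(z)=I-R+(1-z)U(z)$, and likewise with primes. Also, $P(I-R)=0$ and $(I-zP)(I-zQ)=(1-z)I$. Therefore
\begin{equation} \label{eq-factor}
I-R(z)=(I-zP)M(z),\qquad I-R'(z)=(I-zP)M'(z).
\end{equation}

\begin{lemma} \label{lem-M}
There exist $\epsilon\in(0,1)$ and $k_1\ge1$ such that if
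\begin{equation} \label{eq-adm}
k\ge k_1,\qquad 0\le a\le\epsilon,\qquad \sum_{j<k}u_j(e^{ja}-1)\le\epsilon,
\end{equation}
then $M'(z)$ is invertible and $\|M'(z)^{-1}\|\ll1$ for all $|z|\le e^a$.
\end{lemma}

\begin{proof}
We first show that $M(\zeta)$ is invertible for $|\zeta|\le1$. If $\zeta\ne1$, then $I-\zeta P$ is invertible, so this follows from~\eqref{eq-factor} and (H2)(ii). At $\zeta=1$, we have $M(1)=I-R+PU(1)$. Hence for $h\in\ker P$ and $c\in\C$,
\[
M(1)(h+c)=(I-R)h+\bigl(PU(1)h+\bar\varphi c\bigr).
\]
Thus $M(1)$ is triangular with respect to $\ker P\oplus\C$. Its diagonal entries are $(I-R)|_{\ker P}$, which is invertible by (H2)(i), and $\bar\varphi\ne0$. So $M(1)$ is invertible. By (*), $M$ is continuous, and so $K=\max_{|\zeta|\le1}\|M(\zeta)^{-1}\|<\infty$.

Now write $z=e^a\zeta$ with $|\zeta|\le1$. For $a\in[0,1]$,
\begin{align*}
\|M'(z)-M(\zeta)\|&=\|(I-zQ)(U'(z)-U(\zeta))-(z-\zeta)QU(\zeta)\|\\
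&\ll\sum_{j<k}u_j(e^{ja}-1)+\sum_{j\ge k}u_j+a .
\end{align*}
For $\epsilon$ small and $k_1$ large, \eqref{eq-adm} implies that $\|M'(z)-M(\zeta)\|\le1/(2K)$. The Neumann series then gives $\|M'(z)^{-1}\|\le2K$.
\end{proof}

\section{Decay on the base and the main result}
\label{sec-L}

Set
\[
\Lambda=\sum_{j=1}^ku_{j-1}e^{ja}(1+\log j).
\]

\begin{lemma} \label{lem-x}
If~\eqref{eq-adm} holds, then $\|x_n\|\ll\Lambda e^{-na}\|v\|$ for all $n\ge1$.
\end{lemma}

The theorem follows by summing this estimate over the levels of $\Delta'$.

\begin{pfof}{Theorem~\ref{thm-main}}
Since $u_1>0$ and $u_1a^r\le a^rS_r(k,a)\to0$, we have $a\to0$. The inequality $e^t-1\le\min\{1,t\}e^t\le t^re^t$ for $t\ge0$ shows that $\sum_{j<k}u_j(e^{ja}-1)\le a^rS_r(k,a)\to0$. Hence~\eqref{eq-adm} holds for all large $k$. By~\eqref{eq-adm} and (*),
\begin{equation} \label{eq-sum}
\sum_{j<k}u_je^{ja}\ll1,\qquad\text{and so}\qquad\Lambda\ll1+\log k .
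\end{equation}
By~\eqref{eq-reduce}, it suffices to estimate $|L^nv|_1$. For $n\ge k$, \eqref{eq-levels} gives
\[
|L^nv|_1=\sum_{\ell<k}\int_{\{\varphi>\ell\}}|x_{n-\ell}|\,d\mu .
\]

In case (i), the $\ell$th term is $\ll u_\ell\|x_{n-\ell}\|$, because $\mu(\varphi>\ell)=|U_\ell1|_1\ll u_\ell$. By Lemma~\ref{lem-x} and~\eqref{eq-sum}, $|L^nv|_1\ll\Lambda e^{-na}\|v\|$. Finally, $\Lambda\ll1+S_q(k,a)\ll S_q(k,a)$, since $1+\log(j+1)\ll j^q$ and $S_q(k,a)\ge u_1$.

In case (ii), the $\ell$th term is at most $\|x_{n-\ell}\|$. Hence $|L^nv|_1\ll ke^{ka}\Lambda e^{-na}\|v\|$, and $\Lambda\ll k$ by~\eqref{eq-sum}.
\end{pfof}

\begin{rmk} \label{rmk-sharper}
The argument applies to every pair $(k,a)$ satisfying~\eqref{eq-adm}. It replaces $S_q(k,a)$ by $\Lambda$ in (i), and $k^2e^{2ka}$ by $ke^{ka}\Lambda$ in (ii), where $\Lambda\ll1+\log k$.
\end{rmk}

It remains to prove the lemma.

\begin{pfof}{Lemma~\ref{lem-x}}
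Consider the $\cB(Y)$-valued polynomial
\[
g(z)=\sum_{j=1}^k\bigl\{z^jQd_j-(1+z+\dots+z^{j-1})Pd_j\bigr\}.
\]
Since $\sum_jPd_j=0$ by~\eqref{eq-d},
\[
(I-zP)g(z)=\sum_{j=1}^k\bigl\{z^jQd_j-(1-z^j)Pd_j\bigr\}=\sum_{j=1}^kd_jz^j .
\]
By Lemma~\ref{lem-M}, $x(z)=M'(z)^{-1}g(z)$ is analytic on a neighbourhood of $\{|z|\le e^a\}$. By~\eqref{eq-factor}, $(I-R'(z))x(z)=\sum_jd_jz^j$. So $x(0)=0$, and the remaining Taylor coefficients of $x(z)$ satisfy the recursion~\eqref{eq-renewal}. They are therefore the functions $x_n$. Cauchy's formula and Lemma~\ref{lem-M} now give
\[
\|x_n\|\ll e^{-na}\int_{-\pi}^\pi\|g(e^{a+i\theta})\|\,d\theta .
\]
For $z=e^{a+i\theta}$ with $|\theta|\le\pi$, we have $|z-1|\ge|e^{i\theta}-1|\ge2|\theta|/\pi$. Hence
\[
|1+z+\dots+z^{j-1}|\le e^{ja}\min\{j,\pi/|\theta|\},
\]
and the right-hand side has integral $2\pi e^{ja}(1+\log j)$. Together with~\eqref{eq-d}, this shows that $\int_{-\pi}^\pi\|g(e^{a+i\theta})\|\,d\theta\ll\Lambda\|v\|$.
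\end{pfof}

\section{Examples}
\label{sec-ex}

The choices of $a$ and $k$ below are adapted from~\cite[Section~5]{MT}, where further classes of tails are treated.

\begin{pfof}{Corollary~\ref{cor-poly}}
For $k\ge2$, take $a=(r\log k)/(2k)$. Then $a^rS_r(k,a)\ll a^re^{ka}\ll(\log k)^rk^{-r/2}\to0$, so Theorem~\ref{thm-main}(ii) applies. Let $\delta=r/(4p+12)$ and $k=\lceil\delta n\rceil$. For $n$ large, $k_0\le k\le2\delta n\le n$, and
\[
k^2e^{2ka}e^{-na}\le k^{3-rn/(2k)}\le k^{-p}\ll n^{-p}.
\]
Also, $\tau(k,n)\le\tau(\delta n,n)$. For the finitely many remaining $n$, use $|\rho_{v,w}(n)|\le2|v|_\infty|w|_\infty$.
\end{pfof}

In particular, if $\mu(\varphi>n)=O(n^{-(\beta+1)})$ with $\beta>0$, then Corollary~\ref{cor-poly} gives $\rho_{v,w}(n)=O(n^{-\beta})$ for bounded exchangeable $v$.

\begin{example}[Exponential tails]
If $\|R_j\|$ decays exponentially, then a sufficiently small constant $a>0$ satisfies~\eqref{eq-adm} for all $k\ge k_1$. Taking $k=\lceil n/2\rceil$ in Remark~\ref{rmk-sharper} gives exponential decay of correlations for bounded exchangeable $v$.
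\end{example}

\end{document}
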